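\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[numbers]{natbib}

\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\REV}{\mathit{REV}}
\newcommand{\EFF}{\mathit{EFF}}
\newcommand{\WEL}{\mathit{WEL}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\PRI}{\mathit{PRI}}

\begin{document}

\title{Tiers or Spot Prices? Near-optimal cloud pricing for arbitrary risk aversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A cloud provider can expose its customers to uncertainty about whether they are served and to uncertainty about what they pay. We determine how much revenue the second kind of uncertainty can add. Customers have private values in $[1,h]$ and private concave utility curves, with any joint distribution, and supply is random. We show that a list of reliability tiers, each with a fixed price, comes within a factor $2+\ln(1+\ln h)$ of every mechanism that charges only served customers and never charges more than their value. This factor is tight, including its leading constant. The best general guarantee previously available was $1+\ln h$, and a combined on-demand and spot market can lose a factor $\frac12\ln h$. With $k$ tiers, the worst-case loss is $\Theta(\frac{\ln h}{k}+\ln\ln h)$. The main guarantee extends to winner-pays-bid auctions for independent risk-averse bidders in every downward-closed environment. No constant factor is possible, even when all customers have the same known utility curve.
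\end{abstract}

\section{Introduction}

The capacity that a cloud provider has left over for small customers changes from hour to hour, so some of those customers must sometimes go without. Providers therefore sell the same machine under several contracts. An on-demand contract has a known price and guaranteed service. A spot contract has neither. In between lies the interruptible instance sold at a posted discount, whose price is known and whose availability is not.

Which contracts should a provider offer? \citet{HIL16} argued that the answer depends on attitudes toward risk. In a market of risk-averse customers, they proved that adding an on-demand option to a spot market raises both revenue and welfare, provided the option is suitably priced. That result compares two particular designs. It leaves open how either compares with the best design, and what a good design looks like.

The same question is open for auctions in general. With risk-neutral buyers, the allocation rule determines expected payments \cite{M81}. With risk-averse buyers it does not, and the seller can screen with the whole distribution of the price. Optimal auctions are known only under special assumptions \cite{M83,MR84}. If utility curves are private, a type is an entire function, and the optimal mechanism may give every type its own lottery over prices.

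We show that fixed prices lose very little. For every population of risk-averse customers and every supply distribution, a list of reliability tiers with posted prices is within a doubly logarithmic factor of optimal revenue, and we determine that factor up to lower-order terms.

\subsection{Results and Techniques}

We use the model of \citet{HIL16}. There is a continuum of unit-demand customers, each with a private value in $[1,h]$ and a private concave utility curve. The seller knows their joint distribution, and supply is random. The benchmark $\OPT$ is the best revenue of an incentive compatible mechanism in which served customers pay at most their value and the others make and receive no payments. A \emph{priority list} is a menu of tiers, each consisting of a probability of service and one price, due upon service. Let $\PRI$ be the best revenue of such a list.

Our main result (Theorem~\ref{thm:main}) is that in every market
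\[
\OPT\le\bigl(2+\ln(1+\ln h)\bigr)\cdot\PRI .
\]
There is no regularity assumption, no parametric family of utilities, and no restriction on how risk attitudes are correlated with values. At this level of generality, the best earlier guarantee we know of for any simple format is the standard factor $1+\ln h$ of a posted price. The dual market of \cite{HIL16} can lose a factor $\frac12\ln h$ (Section~\ref{sec:example}).

The bound is tight. In some markets $\OPT/\PRI\ge(1-o(1))\ln\ln h$, although supply is unlimited and every customer has constant relative risk aversion (Theorem~\ref{thm:tight}). Random prices therefore have unbounded value to a seller. This remains true in the classical setting of a single known utility curve, where the ratio can be $\Omega(\ln\ln h/\ln\ln\ln h)$ (Theorem~\ref{thm:common}). For that special case we do not close the remaining triple-logarithmic gap.

We also determine how long the list must be. With at most $k$ tiers, the worst-case ratio is $\Theta(\frac{\ln h}{k}+\ln\ln h)$ (Theorem~\ref{thm:tiers}).

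The main guarantee does not depend on the market being large. For independent bidders and any downward-closed feasibility constraint, some winner-pays-bid auction is within the same factor of the optimal auction (Theorem~\ref{thm:auction}). \citet{FHH13} proved that the ordinary first-price auction is a constant approximation for one family of utility curves, and conjectured that it stays nearly optimal well beyond that family. We show that this fails for constant relative risk aversion, by a factor $\Omega(\ln h/\ln\ln h)$ (Proposition~\ref{prop:fpa}). Thus the first-price payment rule is nearly optimal in general, but it needs a different allocation rule.

To prove the main bound, we treat the service probabilities handed out by a given mechanism as a stock of slots, and resell the slots by a descending clock. Each slot starts at a price no lower than the value of its original holder. Prices then fall at a common proportional rate, except that a sold-out slot may wait. Concavity implies that a customer's gain from the falling prices, measured in money, accrues no faster than she is paying. After time $\ln(1+\ln h)$, the whole stock is worth at most twice the revenue of some list. Hence the revenue of the original mechanism is covered by this remainder and by the revenue accumulated along the clock.

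The lower bounds use rare surcharges. A surcharge can be placed so that it hardly bothers its intended customer but repels the customers who would like to imitate her. This separates types without lowering anyone's reliability.

\subsection{Related Work}

\citet{AKK12} and \citet{DS22} compare fixed and spot pricing in queueing models of the cloud with risk-neutral users. Selling tiers of reliability goes back to \citet{HR81} and \citet{CW87}, and \citet{LvR08} show that deliberate rationing can be profitable against risk-averse customers.

\citet{M83}, \citet{MR84} and \citet{Mo84} study optimal auctions for risk-averse bidders with one-dimensional types, under conditions on preferences and distributions. The work closest to ours is that of \citet{FHH13}, whose benchmark restricts payments in the same way. They treat the utility $\min(z,C)$ with a public capacity $C$ and regular distributions. They obtain a $3$-approximation in downward-closed environments, and show that the first-price auction is a $5$-approximation for symmetric bidders. \citet{FHL} allow private concave utilities and an interim participation constraint, and obtain constant factors under an assumption on the value distribution. The revenue of their mechanisms does not depend on risk attitudes, and the example in Section~\ref{sec:example} shows that the risk-neutral optimum can be a factor $\ln h$ below $\OPT$.

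\citet{CGMP18} and \citet{GMSZ22} study risk aversion outside expected utility theory. In the model of \cite{CGMP18}, lists with one price per option are exactly optimal. Our lower bounds show that this has no counterpart for concave utilities.

Several of our tools have precedents. Recovering a difference in utilities as revenue by scaling a price list is due to \citet{BCKW10} and \citet{CTT19}, for a quasilinear buyer and unlimited supply. Lemma~\ref{lem:envelope} adapts that idea to concave utilities, and the clock handles supply. Lemma~\ref{lem:exist} is a version of a known property of matching markets \cite{DG85}, and \citet{G05} used equilibria with reserve prices to approximate revenue. Our passage to auctions resamples types as in \cite{HL10,AFHHM12}. The surcharges in our lower bounds play a role like that of the cash bonds of \citet{CG00}.

\section{Preliminaries}

A seller offers identical compute instances to a unit mass of customers, each of whom wants one instance.

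\textit{Utility structure.}
A type $t$ consists of a value $v_t\in[1,h]$ and a curve $u_t:[0,\infty)\to[0,\infty)$. The curve is continuous, concave, non-decreasing and not identically zero, with $u_t(0)=0$. Being served at price $p$ gives utility $u_t(v_t-p)$, and not being served gives $0$. We set $u_t(z)=0$ for $z<0$, which means that a customer may walk away from a price above her value. The normalization $u_t'(0)=1$ of \cite{HIL16} is imposed only when we discuss welfare.

\textit{Demand structure.}
As in \cite{HIL16}, the set $T$ of types is finite. Type $t$ has mass $f_t>0$, and the masses sum to one. None of our ratios depends on $|T|$.

\textit{Supply structure.}
The supply $q\in[0,1]$ has a known distribution, is positive with positive probability, and is realized after customers act. Suppose that groups of mass $m_j$ are promised service with probabilities $y_j$. The promises are \emph{feasible} if there are measurable functions $\phi_j(q)\in[0,1]$ with $\E[\phi_j(q)]=y_j$ and $\sum_jm_j\phi_j(q)\le q$ almost surely. Lowering masses or probabilities preserves feasibility.

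\subsection{Auction Formats}

\begin{description}
\item[General mechanism.]
Type $t$ is served with probability $x_t$ and, conditional on service, pays a random price $P_t\in[0,v_t]$. The promises $(f_t,x_t)$ are feasible, and for all $s,t\in T$,
\begin{equation}\label{eq:ic}
x_t\,\E[u_t(v_t-P_t)]\ \ge\ x_s\,\E[u_t(v_t-P_s)].
\end{equation}

\item[Spot+Reservation.]
This is the dual market of \cite{HIL16}. Customers may reserve at a posted price, and the remaining supply is sold at a uniform market-clearing price. Its equilibrium outcome is a general mechanism.

\item[Priority list.]
A list is a finite collection of tiers $(y_j,p_j)\in[0,1]\times[0,h]$. A customer in tier $j$ is served with probability $y_j$, and then pays $p_j$. The null tier $(0,0)$ is always available and is not counted.
\end{description}

\textit{Solution concept.}
Tier $j$ is a \emph{favorite} of type $t$ if $p_j\le v_t$ and $j$ maximizes $y_ju_t(v_t-p_j)$. An \emph{assignment} divides the mass of each type among its favorites. We write $m_j$ for the resulting demand for tier $j$, so the revenue is $\sum_jm_jy_jp_j$. A \emph{priority market} is a list with an assignment for which the promises $(m_j,y_j)$ are feasible. As usual, the seller may direct indifferent customers.

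Our upper bounds use \eqref{eq:ic} only for $v_s<v_t$, where walking away never arises. The mechanisms in our lower bounds remain incentive compatible if $u_t(z)<0$ for $z<0$. So the results do not depend on the right to walk away.

\subsection{Objectives}

The revenue, efficiency and welfare of a mechanism $M$ are
\begin{gather*}
\REV(M)=\sum_tf_tx_t\E[P_t],\qquad \EFF(M)=\sum_tf_tx_tv_t,\\
\WEL(M)=\REV(M)+\sum_tf_tx_t\E[u_t(v_t-P_t)].
\end{gather*}
We write $\OPT$, $\PRI$ and $\PRI_k$ for the supremum of revenue over general mechanisms, priority markets, and priority markets with at most $k$ tiers. Throughout, $\gamma(h)=2+\ln(1+\ln h)$.

\section{Equilibrium Behavior \& Analysis}

This section turns an arbitrary mechanism into a sequence of priority markets. We first isolate the one consequence of incentive compatibility that we need. A \emph{plan} $(x,\pi)$ consists of numbers $x_t\in[0,1]$ and $\pi_t\in[0,v_t]$ such that
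\begin{equation}\label{eq:plan}
x_t\,u_t(v_t-\pi_t)\ \ge\ x_s\,u_t(v_t-v_s)\qquad\text{whenever }v_s<\pi_t .
\end{equation}
Put $\REV(x,\pi)=\sum_tf_tx_t\pi_t$ and $\EFF(x)=\sum_tf_tx_tv_t$.

\begin{lemma}\label{lem:plan}
For every mechanism, the numbers $x_t$ and $\pi_t=\E[P_t]$ form a plan.
\end{lemma}
\begin{proof}
Apply Jensen's inequality to the left side of \eqref{eq:ic}, and use $P_s\le v_s$ on the right side. \qed
\end{proof}

A list with an assignment is \emph{drawn from} $x$ if there are numbers $c_{js}\ge0$, indexed by non-null tiers $j$ and types $s$, with
\[
\sum_sc_{js}=m_j,\qquad\sum_jc_{js}\le f_s,\qquad\sum_sc_{js}x_s=m_jy_j .
\]
In words, tier $j$ pools a mass $c_{js}$ of the slots that $x$ gives to type $s$. If the promises $(f_s,x_s)$ are feasible through functions $\phi_s$, then the functions $\sum_sc_{js}\phi_s/m_j$ (for $m_j>0$) show that the result is a priority market.

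Utility curves may have flat parts. The next lemma lets us ignore them.

\begin{lemma}\label{lem:perturb}
Let $(x,\pi)$ be a plan, and for $\eta>0$ let $x^\eta_t=x_t(v_t/h)^\eta$. There is $\delta\in(0,\eta)$ such that $(x^\eta,\pi)$ is a plan for the curves $u_t(z)+\delta z$, $z\ge0$.

Suppose that for each $\eta$ we are given a list with at most $k$ tiers and an assignment for these curves. Along some sequence $\eta\to0$, they converge to a list with an assignment for the original curves. If all of them are feasible, so is the limit. If each is drawn from $x^\eta$, the limit is drawn from $x$.
\end{lemma}
\begin{proof}
Inequality \eqref{eq:plan} holds for any curve when $x_s=0$. When $x_s>0$ and $v_s<\pi_t\le v_t$, its right side is positive, so passing to $x^\eta$ makes it strict. Finitely many strict inequalities survive a small enough $\delta$.

By compactness, we may assume that the tiers, the assignments and the numbers $c_{js}$ converge, and that the functions $\phi_j$ converge weakly in $L^2$ of the supply distribution. The conditions defining favorites, feasibility and being drawn from a vector are all preserved by these limits. \qed
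\end{proof}

In Sections~\ref{sec:exist} and~\ref{sec:clock}, every $u_t$ is strictly increasing on $[0,\infty)$.

\subsection{Equilibrium Existence}\label{sec:exist}

Fix tiers with service probabilities $y_j>0$ and capacities $\mu_j>0$. A price vector is \emph{admissible} if it has an assignment with $m_j\le\mu_j$ for all $j$. The vector $(h,\dots,h)$ is admissible, because everyone can be assigned to the null tier. An \emph{equilibrium with reserves $r$} is a price vector $p\ge r$ with such an assignment, in which $m_j=\mu_j$ whenever $p_j>r_j$.

\begin{lemma}\label{lem:exist}
If $p$ is admissible and $0\le r\le p$, there is an equilibrium with reserves $r$ and prices $p'\le p$.
\end{lemma}
\begin{proof}
Let an auctioneer choose $p'$ in the box $[r,p]$ to maximize $\sum_jp'_j(m_j-\mu_j)$, while customers choose favorites at $p'$. Both best-response correspondences have closed graphs and nonempty convex values. Kakutani's theorem gives prices $p'$ and an assignment $a'$ whose demands satisfy
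\[
m'_j\le\mu_j\ \text{ on }C=\{j:p'_j<p_j\},\qquad m'_j\ge\mu_j\ \text{ on }S=\{j:p'_j>r_j\}.
\]

We first show that $p'$ is admissible. Suppose a type has a favorite at $p'$ outside $C$, possibly the null tier. Then its best utility is the same at $p$ and at $p'$. So each of its favorites at $p$ is still a favorite at $p'$, and lies outside $C$ by strict monotonicity. Assign all such types as in a capacity-respecting assignment for $p$. Assign the other types as in $a'$. The first group uses only tiers outside $C$ and the second only tiers in $C$, so all capacities are respected.

Among capacity-respecting assignments at $p'$, take one, $a$, that maximizes $\sum_{j\in S}m_j$. Suppose that $m_{j_0}<\mu_{j_0}$ for some $j_0\in S$. Draw an arc from tier $i$ (possibly null) to tier $j$ if some type with positive mass on $i$ under $a$ has $j$ as a favorite. Let $K$ consist of $j_0$ and all tiers from which it can be reached. Then $K\subseteq S$, since otherwise moving a small mass along a path to $j_0$ would increase $\sum_{j\in S}m_j$. Every type with a favorite in $K$ is placed entirely within $K$ by $a$. Therefore
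\[
\sum_{j\in K}m_j\ \ge\ \sum_{j\in K}m'_j\ \ge\ \sum_{j\in K}\mu_j .
\]
This is impossible, since $m_j\le\mu_j$ for all $j$ and the inequality is strict at $j_0$. \qed
\end{proof}

\subsection{A Descending Clock}\label{sec:clock}

We next bound what one customer can gain from falling prices by what she pays while they fall.

\begin{lemma}\label{lem:envelope}
Fix a type $(v,u)$ and numbers $x\in(0,1]$, $\pi\in[0,v]$ and $\epsilon>0$. Let $\Lambda_0,\dots,\Lambda_N$ be lists such that:
\begin{enumerate}
\item[(i)] every tier $(y,b)$ of $\Lambda_0$ with $b<\pi$ has $y\,u(v-b)\le x\,u(v-\pi)$;
\item[(ii)] for each $n\ge1$ and each tier $(y,b)$ of $\Lambda_n$, the list $\Lambda_{n-1}$ has a tier with service probability at least $y$ and price at most $(1+\epsilon)b$;
\item[(iii)] $\Lambda_N$ has a tier with service probability at least $x$ and price $b^*$.
\end{enumerate}
If $c_n$ is her expected payment at any favorite in $\Lambda_n$, then
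\[
x(\pi-b^*)\le\epsilon\sum_{n=1}^Nc_n .
\]
\end{lemma}
\begin{proof}
We cap all service probabilities at $x$ and measure utility in money. Define $z_n\in[0,v]$ by
\begin{equation}\label{eq:cap}
x\,u(z_n)=\max_{(y,b)\in\Lambda_n}\min(y,x)\,u(v-b).
\end{equation}
By (i), $z_0\le v-\pi$. By (iii), $z_N\ge v-b^*$. So it suffices to show that $x(z_n-z_{n-1})\le\epsilon c_n$.

Some maximizer $(y,b)$ in \eqref{eq:cap} satisfies $\min(y,x)\,b\le c_n$. Indeed, if her favorite has service probability at most $x$, it is itself a maximizer. Otherwise its capped probability is $x$, so some maximizer has a price no higher than that of her favorite.

For this maximizer, put $\theta=\min(y,x)/x$, $d=\epsilon b$ and $\zeta=\max(v-b-d,0)$, and write $z=z_{n-1}$. By (ii), $u(z)\ge\theta u(\zeta)$. We claim that
\[
u(z+\theta d)\ \ge\ (1-\theta)u(z)+\theta u(z+d)\ \ge\ \theta u(\zeta+d).
\]
The first inequality is concavity. The second is immediate if $z\ge\zeta$. If $z<\zeta$, concavity gives $u(z+d)-u(z)\ge u(\zeta+d)-u(\zeta)$; multiply this by $\theta$ and add $u(z)\ge\theta u(\zeta)$.

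Finally, $\theta u(\zeta+d)\ge\theta u(v-b)=u(z_n)$. Hence $z_n\le z+\theta d$, and $x\theta d\le\epsilon c_n$. \qed
\end{proof}

Given a plan, create one tier for each type $s$ with $x_s>0$, with service probability $x_s$ and capacity $f_s$. We call these the \emph{slots} of the plan. Every capacity-respecting assignment to the slots is drawn from $x$. Let $R$ be the largest revenue of such an assignment over all price vectors. It is attained, by compactness.

\begin{lemma}\label{lem:clock}
For every $\tau\ge0$, we have $\REV(x,\pi)\le(1+\tau)R+e^{-\tau}\EFF(x)$.
\end{lemma}
\begin{proof}
By continuity we may take $\tau>0$. Fix $N$ and let $\epsilon=\tau/N$. By Lemma~\ref{lem:exist}, there is an equilibrium $p^0$ with reserves $r_s=v_s$. By the same lemma, for $n=1,\dots,N$ there is an equilibrium $p^n\le p^{n-1}$ with reserves $p^{n-1}/(1+\epsilon)$. Each has revenue at most $R$. Let
\[
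W_n=\sum_sf_sx_sp^n_s
\]
be the worth of all slots, sold or not, at step $n$.

At step $0$, every slot is sold out or priced at $v_s$, so $W_0\le R+\EFF(x)$. For $n\ge1$, the difference $(1+\epsilon)p^n_s-p^{n-1}_s$ is zero unless slot $s$ is sold out, and it is always at most $\epsilon p^n_s$. Thus $(1+\epsilon)W_n-W_{n-1}\le\epsilon R$. Equivalently, $W_n-R\le(W_{n-1}-R)/(1+\epsilon)$, and so
\[
W_N\le R+(1+\epsilon)^{-N}\EFF(x).
\]

Now apply Lemma~\ref{lem:envelope} to each type $t$ with $x_t>0$, taking $x=x_t$, $\pi=\pi_t$ and $b^*=p^N_t$. Condition (i) follows from $p^0_s\ge v_s$ and \eqref{eq:plan}. The other two conditions hold by construction. Summing over customers gives $\REV(x,\pi)-W_N\le\epsilon NR=\tau R$. Combine the two bounds and let $N\to\infty$. \qed
\end{proof}

\subsection{An Example: Soft Budgets}\label{sec:example}

The following market shows why a few prices cannot suffice. It is essentially the equal-revenue example of \citet{FHH13}.

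Let $q=1$. The values are $h^{i/n}$ for $i=0,\dots,n$, and the mass with value at least $h^{i/n}$ is $h^{-i/n}$. The mean value is $1+n(1-h^{-1/n})$, which tends to $1+\ln h$. Everyone has $u(z)=\min(z,\delta)$ for a small $\delta>0$. In the terms of \cite{HIL16}, a customer with value $v$ has the soft budget $v-\delta$.

Serving everyone and charging $v-\delta$ is incentive compatible, since each customer gets the largest possible utility. So $\OPT$ can be made arbitrarily close to $1+\ln h$. On the other hand, any one price collects at most $1$ from the customers willing to pay it. A list with $k$ tiers therefore earns at most $k$. A dual market uses two prices, and earns at most $2$.

\section{Comparing Mechanisms}

We now compare priority lists with the optimal mechanism. We prove the upper bound first and then show that it is tight. We then limit the number of tiers, and finally turn to auctions. Proofs not given here appear in full in the Appendix.

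\subsection{Priority Lists Are Nearly Optimal}

\begin{lemma}\label{lem:single}
For every $x$, some one-tier list has an assignment drawn from $x$ with revenue at least $\EFF(x)/(1+\ln h)$.
\end{lemma}
\begin{proof}
Let $G(b)=\sum_{t:v_t\ge b}f_tx_t$. Pooling the slots of all types with value at least $b$, and selling them to those types at price $b$, earns $bG(b)$. Moreover,
\[
\EFF(x)=G(1)+\int_1^hG(b)\,db\ \le\ (1+\ln h)\max_{b\in[1,h]}bG(b).
\]
This proves the claim. \qed
\end{proof}

\begin{theorem}\label{thm:main}
In every market, $\OPT\le\gamma(h)\cdot\PRI$. More precisely, for every plan $(x,\pi)$, some list has an assignment drawn from $x$ with revenue at least $\REV(x,\pi)/\gamma(h)$.
\end{theorem}
\begin{proof}
Suppose first that all curves are strictly increasing. Let $R^*$ be the larger of $R$ and the revenue in Lemma~\ref{lem:single}. Lemma~\ref{lem:clock} with $\tau=\ln(1+\ln h)$ gives
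\[
\REV(x,\pi)\le(1+\tau)R^*+e^{-\tau}(1+\ln h)R^*=\gamma(h)R^* .
\]
Both lists have at most $|T|$ tiers, so Lemma~\ref{lem:perturb} extends the statement to all curves. The bound on $\OPT$ follows from Lemma~\ref{lem:plan}. \qed
\end{proof}

\begin{corollary}
Suppose $u_t'(0)=1$ for all $t$. For every mechanism $M$, some priority market has welfare at least $\WEL(M)/(1+\gamma(h))$.
\end{corollary}
\begin{proof}
Take an equilibrium $p$ with zero reserves on the slots of $M$. One exists by Lemma~\ref{lem:exist}, applied to the curves $u_t(z)+\delta z$ with $\delta\to0$. Every slot with a positive price is sold out, so the revenue is $\sum_tf_tx_tp_t$. Type $t$ has utility at least $x_tu_t(v_t-p_t)\ge x_tu_t(v_t)-x_tp_t$. So the welfare of this market is at least $\sum_tf_tx_tu_t(v_t)\ge\WEL(M)-\REV(M)$. The market of Theorem~\ref{thm:main} has welfare at least $\REV(M)/\gamma(h)$. Take the better of the two. \qed
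\end{proof}

\subsection{Effect of Price Risk}

Both lower bounds place customers in blocks at widely separated price scales. A list earns from a block in proportion to the reliability it adds across that block's prices, and it can add only one unit of reliability in total.

\begin{lemma}\label{lem:blocks}
Let $V_l=L^{2l}$ for $l=0,\dots,L$, and let the types be divided into blocks $1,\dots,L$. Suppose that each type $t$ in block $l$ has $v_t\le V_l$, and has a number $w_t>V_l$ such that
\[
b\mapsto u_t(v_t-b)/(w_t-b)\quad\text{is non-increasing on }[V_{l-1},v_t].
\]
Suppose also that, within each block and for every $w>0$, the types with $w_t\ge w$ have mass at most $B/w$. Then $\PRI\le B(1+1/L)$.
\end{lemma}
\begin{proof}
Fix a list and a block $l$. Let $y(b)$ be the highest service probability offered at a price of at most $b$. For $w>V_l$, let $b(w)$ be the largest maximizer of $y(b)(w-b)$ on $[V_{l-1},V_l]$.

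Let $(\hat y,\hat b)$ be a favorite of a type $t$ in the block, and write $b=b(w_t)$. If $\hat b>b$, then $\hat y\,u_t(v_t-\hat b)\ge y(b)u_t(v_t-b)>0$. The monotone ratio then gives $\hat y(w_t-\hat b)\ge y(b)(w_t-b)$, which contradicts the choice of $b$. So $\hat b\le b$, and type $t$ pays at most $y(b)b$ in expectation.

Let $w^1<w^2<\cdots$ be the distinct numbers $w_t$ in the block. Put $b_0=V_{l-1}$, $b_i=b(w^i)$ and $y_i=y(b_i)$. Optimality of the $b_i$ implies that $y_0\le y_1\le\cdots$ and that
\[
y_ib_i-y_{i-1}b_{i-1}\le w^i(y_i-y_{i-1}).
\]
The $i$th increment applies to a mass of at most $B/w^i$, and the whole block has mass at most $B/V_l$. So the block pays at most
\[
BV_{l-1}/V_l+B\bigl(y(V_l)-y(V_{l-1})\bigr).
\]
Summing over $l$ gives at most $B/L+B$. \qed
\end{proof}

\begin{theorem}\label{thm:tight}
For all large $h$, there is a market with $q=1$, in which every curve has the form $z^\alpha$ with $\alpha\in(0,1)$, such that
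\[
\OPT/\PRI\ \ge\ \ln\ln h-O(\ln\ln\ln h).
\]
Hence the worst-case ratio is $(1+o(1))\ln\ln h$.
\end{theorem}
\begin{proof}
Let $L$ be the largest integer with $L^{2L}\le h$, so that $\ln L=\ln\ln h-O(\ln\ln\ln h)$. Let $V_l=L^{2l}$ and $\Delta=2\ln L$. For integers $1\le l\le L$ and $\Delta+1\le j\le L$, there is a type $(l,j)$ with\footnote{To obtain $u'(0)=1$, replace each curve by its chord on a short initial interval and rescale. The proof is unaffected.}
\[
v_{l,j}=V_l\Bigl(1-\frac j{L^2}\Bigr),\qquad u_{l,j}(z)=z^{1/j},\qquad f_{l,j}=\frac c{V_l\,j(j+1)} .
\]
The constant $c$ makes the masses sum to one. We use the formula for $v_{l,j}$ also at $j=L+1$.

\emph{Priority lists.} Take $w_{l,j}=jV_l$. The logarithmic derivative of the ratio in Lemma~\ref{lem:blocks} is $-\frac1{j(v-b)}+\frac1{jV_l-b}\le0$. The types $(l,j')$ with $j'\ge j$ have mass at most $c/(jV_l)$. Hence $\PRI\le c(1+1/L)$.

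\emph{A menu with surcharges.} Option $(l,j)$ serves the customer with probability $(l-1)/L$ at the base price
\[
p_{l,j}=\Bigl(1-\frac1L\Bigr)V_l\cdot\frac{j-\Delta}{l+j},
\]
and with a further probability $1/L$ at the high price $v_{l,j+1}$. The base price increases with $j$ and is at most every value in block $l$. Both prices are at least $V_{l-1}$.

Fix a type $(l,j)$, write $v=v_{l,j}$, and measure her utility in units of $v^{1/j}/L$. Let $\theta=p_{l,j}/v$. Then $\theta\le\frac{j-\Delta}{l+j}$, so $\frac\theta{1-\theta}\le\frac{j-\Delta}l$ and
\[
(1-\theta)^{1/j}\ \ge\ 1+\frac{\ln(1-\theta)}j\ \ge\ 1-\frac\theta{j(1-\theta)}\ \ge\ 1-\frac{1-\Delta/j}l .
\]
At her own high price she keeps a surplus of at least $v/L^2$, and $L^{-2/j}\ge1-\Delta/j$. So option $(l,j)$ gives her at least
\[
(l-1)\Bigl(1-\frac{1-\Delta/j}l\Bigr)+1-\frac\Delta j\ >\ l-1 .
\]
An option from a lower block gives her at most $l-1$. So does an option $(l,j')$ with $j'<j$, because its high price is at least her value. An option from a higher block gives her nothing. Her best option is therefore some $(l,j')$ with $j'\ge j$, and both of its prices are at most her value.

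Giving each type its best option defines a mechanism, in which type $(l,j)$ pays at least $\frac{l-1}Lp_{l,j}$. Thus
\[
\OPT\ \ge\ c\Bigl(1-\frac1L\Bigr)\cdot\frac1L\sum_l\sum_j\frac{l-1}{l+j}\cdot\frac{j-\Delta}{j+1}\cdot\frac1j .
\]
Keep only the terms with $l\ge L/\ln L$ and $\ln^2L\le j\le L/\ln^2L$. In these terms, the first two fractions are $1-O(1/\ln L)$, and so is the proportion of indices $l$ kept. The sum of $1/j$ is $\ln L-O(\ln\ln L)$. Hence $\OPT\ge c(\ln L-O(\ln\ln L))$. \qed
\end{proof}

This construction uses differences in risk attitude. Customers who share a curve but have different values sit at different points of that curve, and this has almost the same effect.

\begin{theorem}\label{thm:common}
For all large $h$, there is a market with $q=1$, in which all types have the same piecewise linear curve, such that $\OPT/\PRI=\Omega(\ln\ln h/\ln\ln\ln h)$.
\end{theorem}

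\subsection{Effect of the Number of Tiers}

The list in Theorem~\ref{thm:main} may have one tier per type. Up to a constant factor in revenue, far fewer are needed.

\begin{theorem}\label{thm:tiers}
For $h\ge16$ and $k\ge1$, the supremum of $\OPT/\PRI_k$ over all markets is $\Theta\bigl(\frac{\ln h}k+\ln\ln h\bigr)$, with absolute implied constants.
\end{theorem}

In particular, $\Theta(\ln h/\ln\ln h)$ tiers are necessary and sufficient for a ratio of $O(\ln\ln h)$.

\subsection{Finitely Many Bidders}

Now consider $n$ bidders with independent types. Each has her own finite type distribution, with values in $[1,h]$ and curves as before. The sets of bidders that can be served together form a downward-closed family. In a \emph{winner-pays-bid} auction, each bidder selects a bid from a menu. Each bid carries a fixed price, which she pays if and only if she is served.

\begin{theorem}\label{thm:auction}
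Let $M$ be a Bayesian incentive compatible auction in which losers pay nothing and winners pay between zero and their value. Some winner-pays-bid auction has a Bayes--Nash equilibrium with revenue at least $\REV(M)/\gamma(h)$.
\end{theorem}
\begin{proof}
Fix a bidder. Her interim service probabilities $x$ and conditional expected prices $\pi$ form a plan, by the proof of Lemma~\ref{lem:plan}. Theorem~\ref{thm:main} gives a list, an assignment and numbers $c_{js}$. Her bids are the null tier and the tiers with $m_j>0$.

If she bids a non-null tier $j$, draw a proxy type $s$ with probability $c_{js}/m_j$. If she bids the null tier, draw $s$ with probability proportional to $f_s-\sum_jc_{js}$ (arbitrarily, if these all vanish). Do this independently for all bidders and run $M$ on the proxies. Serve each bidder whose proxy wins and whose bid is not null. This set is feasible by downward closure.

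If the other bidders follow their assignments, their proxies are independent and have the original type distributions. Bid $j$ then wins with probability $\sum_sc_{js}x_s/m_j=y_j$. So each bidder faces exactly her list, and the assignments form an equilibrium. Sum the revenue guarantees over bidders. \qed
\end{proof}

With one bidder, a winner-pays-bid auction is a list. Theorems~\ref{thm:tight} and~\ref{thm:common} therefore apply to auctions too. Theorem~\ref{thm:auction} fails if we insist that the highest bid wins.

\begin{proposition}\label{prop:fpa}
For all large $h$, there is a single-item setting with two bidders, i.i.d.\ values from a continuous regular distribution on $[1,h]$, and a common curve $z^\alpha$, with the following property. For every reserve price, the symmetric equilibrium of the first-price auction earns an $O(\ln\ln h/\ln h)$ fraction of the optimal revenue.
\end{proposition}

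\appendix
\section{Appendix: Proofs}

\subsection{Proof of Theorem~\ref{thm:common}}

For an integer $m\ge3$, let $L=(2m+2)^m$, $V_l=L^{2l}$ and $\rho=1-1/m$. Take the largest $m$ with $V_L\le h$. Then $m=\Theta(\ln\ln h/\ln\ln\ln h)$. We show that $\OPT/\PRI\ge m/144$.

\emph{The market.}
Let $u(z)=z$ on $[0,1]$. To the right of $1$, append linear segments $(l,j)$ for $1\le l\le L$ and $1\le j\le m$, in lexicographic order. Segment $(l,j)$ has
\[
\text{length }\ d_{l,j}=\frac{V_l}{(m+1)^j}\qquad\text{and slope }\ \frac{U_l}{2^jV_l},
\]
where $U_l$ is the height of $u$ at the start of segment $(l,1)$. Let $z_{l,j}$ be the right endpoint of segment $(l,j)$, and continue the last slope beyond $z_{L,m}$. On the segments of block $l$ we have $U_l\le u\le2U_l$. Since $V_{l+1}\ge2^mV_l$, the slopes are non-increasing, so $u$ is concave.

Type $(l,j)$ has value $z_{l,j}+V_{l-1}$ and mass $c/(2^jV_l)$, where $c$ makes the masses sum to one. Its value is at most $1+(V_1+\dots+V_l)/m+V_{l-1}\le V_l$.

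\emph{Priority lists.}
Take $w_{l,j}=2^{j+2}V_l$. At a price $b\ge V_{l-1}$ below her value, type $(l,j)$ has surplus at most $z_{l,j}$. In that range, $u$ is at most $2U_l$ and has slope at least $U_l/(2^jV_l)$. So wherever the derivative exists,
\[
-\frac d{db}\ln u(v-b)\ \ge\ \frac1{2^{j+1}V_l}\ \ge\ \frac1{w_{l,j}-b}.
\]
The types $(l,j')$ with $j'\ge j$ have mass at most $2c/(2^jV_l)=8c/w_{l,j}$. Lemma~\ref{lem:blocks} gives $\PRI\le8c(1+1/L)\le9c$.

\emph{The mechanism.}
Option $(l,j)$ serves with probability $x_l=(L+l)/(2L)$. The price is $V_{l-1}$, except that with overall probability
\[
\eta_j=\frac{\rho^j(2m+2)^j}{4L}\le\frac14
\]
the customer is served at the price $V_{l-1}+d_{l,j}$. Both prices are at most the value of type $(l,j)$. Note that $\eta_jd_{l,j}=(2\rho)^jV_l/(4L)$.

Fix a type $(l,j)$. Her utility from option $(l,i)$ is $x_lu(z_{l,j})-\ell_i$, where
\[
\ell_i=\eta_i\bigl(u(z_{l,j})-u(z_{l,j}-d_{l,i})\bigr).
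\]
For $i\ge j$, the interval $[z_{l,j}-d_{l,i},z_{l,j}]$ lies in segment $(l,j)$. So $\ell_j=\rho^jU_l/(4L)$ and $\ell_i=(2\rho)^{i-j}\ell_j\ge\ell_j$. For $i<j$, we have $z_{l,j}-z_{l,i}\le d_{l,i}/m$, so the interval covers a length of at least $\rho d_{l,i}$ of segment $(l,i)$. Hence $\ell_i\ge\rho^{i+1}U_l/(4L)\ge\ell_j$. Her own option is therefore best within her block.

Options from higher blocks cost at least $V_l$ and give her nothing. An option from a lower block gives her at most
\[
\Bigl(x_l-\frac1{2L}\Bigr)u(z_{l,j}+V_{l-1})\ \le\ x_lu(z_{l,j})-\frac{U_l}{2L}+\frac{U_l}{2L^2}\ \le\ x_lu(z_{l,j})-\ell_j .
\]
So the mechanism is incentive compatible. The surcharges alone earn
\[
\sum_{l=1}^L\sum_{j=1}^m\frac c{2^jV_l}\cdot\frac{(2\rho)^jV_l}{4L}=\frac c4\sum_{j=1}^m\rho^j\ \ge\ \frac{cm}{16},
\]
because $\rho^m\ge1/4$. \qed

\subsection{Proof of Theorem~\ref{thm:tiers}}

The ratio is always at least $1$. The lower bound then follows from Section~\ref{sec:example} and Theorem~\ref{thm:tight}.

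For the upper bound, fix a plan $(x,\pi)$ whose promises $(f_t,x_t)$ are feasible through functions $\phi_t$. By Lemmas~\ref{lem:plan} and~\ref{lem:perturb}, it suffices to bound $\REV(x,\pi)$ when all curves are strictly increasing.

Let $\sigma(q)$ be the least $b\ge0$ such that the customers with value above $b$ have mass at most $q$. This is the price in a spot-only market. It is either $0$ or one of the values. Let $S(b)=\Pr[\sigma(q)\le b]$, and let $A=\E[q\,\sigma(q)]$ be the spot revenue. Put
\[
N=\bigl\lceil\log_2\bigl(h^{1/k}(1+\ln h)\bigr)\bigr\rceil,\qquad\kappa=\max\Bigl\{1,\frac{1+\log_2h}k\Bigr\}.
\]
The two claims below give $\REV(x,\pi)\le(2N+1+256\kappa)\PRI_k$, which proves the theorem.

\begin{claim}
$\REV(x,\pi)\le(2N+1)\PRI_k+4A$.
\end{claim}
\begin{proof}
Any list with $y_j\le S(p_j)$ for all $j$ gives a priority market. To see this, send customers whose best utility is zero to the null tier. When $\sigma(q)\le p_j$, serve tier $j$ with probability $y_j/S(p_j)$, reading $0/0$ as $0$. Everyone served has value above $\sigma(q)$, so the supply suffices.

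For $i=1,\dots,k$, let $\beta_i=h^{i/k}$ and $X_i=\max\{x_s:v_s\le\beta_i\}$, with $\max\emptyset=0$. For $n=0,\dots,N$, let $\Lambda_n$ have the $k$ tiers
\[
\Bigl(\min\bigl\{X_i/2,\ S(2^{-n}\beta_i)\bigr\},\ \ 2^{-n}\beta_i\Bigr).
\]
Each of these lists gives a priority market, with revenue at most $\PRI_k$.

Fix a type $t$ with $x_t>0$, and let $c_n$ be her expected payment in $\Lambda_n$. The lists satisfy conditions (i) and (ii) of Lemma~\ref{lem:envelope} with $x=x_t/2$, $\pi=\pi_t$ and $\epsilon=1$. For (i), apply \eqref{eq:plan} to the type $s$ that attains $X_i$. Let $\lambda_t$ be the least $b\ge0$ with $S(b)\ge x_t/2$. We show that
\begin{equation}\label{eq:pertype}
\frac{x_t}2\bigl(\pi_t-2\lambda_t-2^{-N}h^{1/k}v_t\bigr)\le\sum_{n=1}^Nc_n .
\end{equation}
Take the least $i$ with $\beta_i\ge v_t$, so that $\beta_i\le h^{1/k}v_t$ and $X_i\ge x_t$. If $\beta_i<\lambda_t$, the left side is negative. Otherwise take the largest $n\le N$ with $2^{-n}\beta_i\ge\lambda_t$. Tier $i$ of $\Lambda_n$ has service probability at least $x_t/2$ and price at most $2\lambda_t+2^{-N}\beta_i$. Lemma~\ref{lem:envelope}, applied to $\Lambda_0,\dots,\Lambda_n$, gives \eqref{eq:pertype}.

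Since $\Pr[\sigma(q)<\lambda_t]\le x_t/2$, we have $\E[\phi_t(q)\sigma(q)]\ge\lambda_tx_t/2$. Feasibility then gives $\sum_tf_tx_t\lambda_t\le2A$. Summing \eqref{eq:pertype} over customers,
\[
\REV(x,\pi)\le2N\cdot\PRI_k+4A+2^{-N}h^{1/k}\EFF(x).
\]
By Lemma~\ref{lem:single} and the choice of $N$, the last term is at most $\PRI_k$. \qed
\end{proof}

\begin{claim}
$A\le64\kappa\cdot\PRI_k$.
\end{claim}
\begin{proof}
For integers $l\ge0$, let $D_l$ be the mass with value at least $2^l$. We consider only those $l$ with $D_l>0$, and there are at most $1+\log_2h$ of them. Let $\mathcal E_l$ be the event that $2^l\le\sigma(q)<2^{l+1}$. On this event $q\le D_l$. Put
\[
\xi_l=\E[q\,\mathbf 1_{\mathcal E_l}]/D_l,\qquad Z_l=\xi_0+\dots+\xi_l\le1 .
\]
Then $A\le\sum_l2^{l+1}D_l\xi_l$.

Group the indices $l$ with $\xi_l>0$ by the integer $g=\lfloor\log_2Z_l\rfloor$. Within group $g$, the numbers $\xi_l$ sum to less than $2^{g+1}$. Let $l(g)$ maximize $2^lD_l$ in the group, and let $A_g=2^{g+l(g)}D_{l(g)}$. Then $A\le4\sum_gA_g$. Keep the parity class of $g$ with the larger sum, and within it keep the $k$ largest terms, or all of them if there are fewer. The set $\mathcal G$ of remaining groups satisfies $A\le8\kappa\sum_{g\in\mathcal G}A_g$.

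For $g\in\mathcal G$, create a tier with service probability $y_g=2^{g-1}$, capacity $D_{l(g)}$ and reserve $r_g=2^{l(g)-1}$. Any demands within these capacities are feasible, as follows. Let $g'\le g-2$ be the previous element of $\mathcal G$, and dedicate to tier $g$ the events $\mathcal E_l$ with $l(g')<l\le l(g)$. For the first tier, use all $l\le l(g)$. On such an event, every customer of the tier can be served with probability $q/D_l$, since $D_{l(g)}\le D_l$. This provides a total probability of at least $2^g-2^{g-1}=y_g$, and different tiers use disjoint events.

Take an equilibrium with these reserves, by Lemma~\ref{lem:exist}. For each $g\in\mathcal G$, a mass of at least $D_{l(g)}$ chooses tier $g$ or a higher one. This is clear if tier $g$ is sold out. Otherwise its price is $r_g$. It then gives every customer with value $v\ge2^{l(g)}$ at least $y_gu(v/2)\ge y_gu(v)/2$, while lower tiers give her at most $y_gu(v)/4$.

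The products $y_gr_g$ at least double from one tier to the next. So a customer in tier $g$ pays at least $y_gr_g\ge\frac12\sum_{g'\in\mathcal G,\,g'\le g}y_{g'}r_{g'}$ in expectation. The revenue is therefore at least
\[
\frac12\sum_{g\in\mathcal G}D_{l(g)}\,y_gr_g=\frac18\sum_{g\in\mathcal G}A_g\ \ge\ \frac A{64\kappa}.
\]
This proves the claim. \qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fpa}}

Let $F(v)=(1-1/v)/(1-1/h)$ on $[1,h]$. Its virtual value is $v^2/h$, so it is regular. Also $1-F(v)\le1/v$, and the mean value is at least $\ln h$. Let $m=\lceil\ln h\rceil$ and $u(z)=z^{1/m}$.

Ignore the second bidder. Let the first name any price $b\in[0,h]$, and serve her at that price with probability $(b/h)^{1/m}$. She maximizes $b(v-b)$, so she names $v/2$, and she is served with probability at least $(2h)^{-1/m}\ge1/(2e)$. The optimal revenue is therefore at least $(\ln h)/(4e)$.

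Now consider the first-price auction with reserve $r$ and symmetric equilibrium bid function $b(\cdot)$. A bidder with value $v\ge r$ chooses $s$ to maximize $F(s)(v-b(s))^{1/m}$, or equivalently $F(s)^m(v-b(s))$. This is the problem of a risk-neutral bidder with $m$ opponents. Hence, with $Y$ the maximum of $m$ independent draws from $F$,
\[
b(v)=\E[\max(r,Y)\mid Y\le v]\ \le\ r+\E[\min(v,Y)].
\]
Let $Z$ be the higher of the two values, independent of $Y$. The revenue is at most
\[
r\Pr[Z\ge r]+\E[\min(Z,Y)]\ \le\ 2+1+\int_1^\infty\frac2s\min\Bigl\{1,\frac ms\Bigr\}\,ds\ =\ 5+2\ln m .
\]
This is $O(\ln\ln h)$, as required. \qed

\end{document}
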